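\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\half}{\frac12}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\tB}{\widetilde B}
\newcommand{\tc}{\tilde c}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Maxwell-Klein-Gordon in Lorenz gauge]{The exact range of local well-posedness for the Maxwell-Klein-Gordon equations in Lorenz gauge in four and more space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every space dimension $n\ge4$ the Maxwell-Klein-Gordon system in Lorenz gauge is locally well-posed for large data in $H^s$ if and only if $s>\frac n2-1$. We also find the exact Sobolev regularity of the potential. At the scaling exponent $s=\frac n2-1$ the problem is well-posed in the Besov space $B^s_{2,1}$, but there is norm inflation in $B^s_{2,q}$ for every $q>1$. The critical Sobolev theory known in Coulomb gauge therefore fails in Lorenz gauge. The proofs combine the small data theory of Gavrus in Coulomb gauge with a multiplier estimate for the transformation between the two gauges.
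\end{abstract}
\maketitle

\section{Introduction and main results}
We study on $\R^{1+n}$, $n\ge 4$, the Maxwell-Klein-Gordon system
\begin{equation}\label{MKG}
\partial^\nu F_{\mu\nu}=j_\mu,\qquad D^\mu D_\mu\phi=m^2\phi
\end{equation}
for a complex field $\phi$ and a real potential $A$, where
$$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu,\qquad D_\mu=\partial_\mu+iA_\mu,\qquad j_\mu=\im(\phi\overline{D_\mu\phi}).$$
The metric is $\mathrm{diag}(-1,1,\dots,1)$, Roman indices are spatial, $\partial=(\partial_t,\nabla)$ and $\Box=\partial_t^2-\Delta$. The signs are those of \cite{S}; they play no role in the estimates. The mass is positive, and after rescaling we take $m=1$. The system is invariant under $(\phi,A)\mapsto(e^{i\chi}\phi,A-d\chi)$, and its scaling exponent is
$$\sigma:=\tfrac n2-1 .$$

In Coulomb gauge the theory has reached this exponent. After the work of Klainerman and Machedon \cite{KM} on finite energy data for $n=3$, local well-posedness for $s>\sigma$ was obtained by Selberg \cite{S} for $n=4$ and by Machedon and Sterbenz \cite{MS} for $n=3$. Small data in the critical Sobolev space were treated in the massless case by Rodnianski and Tao \cite{RT} ($n\ge6$) and by Krieger, Sterbenz and Tataru \cite{KST} ($n=4$), and in the massive case by Gavrus \cite{G} ($n\ge4$). For large energy, $n=4$ and $m=0$ see Oh and Tataru \cite{OT} and Krieger and L\"uhrmann \cite{KL}.

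In Lorenz gauge the equation for $A$ has no null structure. Selberg and Tesfahun \cite{ST} nevertheless proved finite energy well-posedness for $n=3$, by allowing $A$ to be rougher than $\phi$. Building on this, Pecher \cite{P1} proved local well-posedness with $\phi\in H^s$ and $A\in H^r$ for $n\ge3$ and
$$s>\tfrac n2-\tfrac34,\quad r>\tfrac n2-1,\quad s\ge r\ge s-1,\quad 2r-s>\tfrac{n-3}2,\quad 2s-r>\tfrac{n-1}2 .$$
In \cite{P2} he reached $s>\frac n2-\frac56$ for $n\ge4$, again with $r>\frac n2-1$. This is the best large data result for the system in these dimensions that we know of.

Some results on wave equations without null structure are also relevant. Tataru \cite{Ta} reached all subcritical exponents for $\Box u=|\nabla u|^2$ with $n=5$. Sterbenz treated generic quadratic systems with small data in the critical $\ell^1$ Besov space, for $n\ge6$ in \cite{St1}, and with additional angular regularity for $n=4$ in \cite{St2}. These papers anticipate our positive results in high dimensions. For $n=4$, however, such systems cannot be iterated in $H^s$ below $s=\frac54$, see \cite{KS,S}. Selberg \cite{S} mentions that one might transfer results from one gauge to another, but does not pursue this. We carry out such a transfer and determine where it ends.

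We impose the Lorenz condition
\begin{equation}\label{Lor}
\partial^\mu A_\mu=0
\end{equation}
and normalize the data as in \cite{ST,P1}. They are given by $U=(\phi_0,\phi_1,a,E)$ through
\begin{gather}
(\phi,\partial_t\phi)(0)=(\phi_0,\phi_1),\quad (A_0,\partial_tA_0)(0)=0,\quad (A_k,\partial_tA_k)(0)=(a_k,E_k),\label{data}\\
\dv a=0,\qquad \dv E=\im(\phi_0\overline{\phi_1}).\label{con}
\end{gather}
Thus $E_k=F_{0k}(0)$ and $a_j=(-\Delta)^{-1}\partial^kF_{jk}(0)$. Put
$$\|U\|_{s,q}=\|\phi_0\|_{B^s_{2,q}}+\|(\phi_1,\nabla a,E)\|_{B^{s-1}_{2,q}},\qquad \|U\|_s=\|U\|_{s,2}.$$
We call $U$ \emph{smooth} if it satisfies \eqref{con} and all these norms are finite. Smooth data have a unique local $C^\infty$ solution. Let $\mathcal D^s_q$ be the closure of the smooth data under $\|\cdot\|_{s,q}$. For $s\ge\sigma$ and $q<\infty$ it consists of all data of finite norm satisfying \eqref{con}. To see this, write $E=\mathcal PE+\nabla\Delta^{-1}\im(\phi_0\overline{\phi_1})$, with $\mathcal P$ the Leray projection, and regularize $\phi_0,\phi_1,a,\mathcal PE$.

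We call $(s,r)$ \emph{admissible} if each point of $\mathcal D^s_2$ has a neighbourhood and a time $T>0$ with the following property. The solutions with smooth data in this neighbourhood exist on $[-T,T]$, and the map
$$U\mapsto(\phi,\partial_t\phi,F,\partial A)\in C^0([-T,T],H^s\times H^{s-1}\times H^{s-1}\times H^{r-1})$$
extends continuously to the whole neighbourhood.

\begin{theorem}\label{T1}
Let $n\ge4$. The pair $(s,r)$ is admissible for \eqref{MKG}--\eqref{con} if and only if
$$s>\tfrac n2-1,\qquad r\le s,$$
and, in the case $n=4$, also
$$r\le 2s-\tfrac54,\qquad (s,r)\ne(\tfrac54,\tfrac54).$$
The time $T$ can then be chosen in terms of $\|U\|_s$ alone.
\end{theorem}

\begin{theorem}\label{T2}
Let $n\ge4$. The problem is locally well-posed in the same sense for arbitrary data in $\mathcal D^\sigma_1$, with
$$(\phi,\partial_t\phi,F,\partial A)\in C^0([-T,T],B^\sigma_{2,1}\times B^{\sigma-1}_{2,1}\times B^{\sigma-1}_{2,1}\times B^{\sigma-2}_{2,1}).$$
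If the weaker norm $\|U\|_\sigma$ is below a constant depending only on $n$, then $T$ is arbitrary.
\end{theorem}

\begin{theorem}\label{T3}
Let $n\ge4$ and $T,\epsilon>0$. In each of the following cases there are smooth data $U$ and a time $t\in(0,T]$, up to which the solution is smooth, with the stated properties.
\begin{enumerate}
\item If $q>1$: \ $\|U\|_{\sigma,q}\le\epsilon$ and $\|\phi(t)\|_{B^\sigma_{2,\infty}}\ge\epsilon^{-1}$.
\item If $s<\sigma$: \ $\|U\|_s\le\epsilon$ and $\|F(t)\|_{H^{s-1}}\ge\epsilon^{-1}$.
\item If $n=4$, $1<s\le\frac54$, and $r>2s-\frac54$ or $r=s=\frac54$: \ $\|U\|_s\le\epsilon$ and $\|\partial A(t)\|_{H^{r-1}}\ge\epsilon^{-1}$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The rough solutions satisfy \eqref{MKG} and \eqref{Lor} as distributions. They are unique as limits of smooth solutions. We do not claim unconditional uniqueness.
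\item The inflation in Theorem \ref{T3}(1) is caused by the gauge alone, since the same solutions stay small in Coulomb gauge. For $n=4$ it shows that the finite energy theorem of \cite{ST} has no analogue.
\item For $n=4$ and $1<s<\frac98$ the problem is well-posed although the potential is rougher than $H^\sigma$. Hence no method which needs $r>\sigma$ can give the full range.
\end{enumerate}

Under \eqref{Lor} the system reads
\begin{equation}\label{red}
\Box A_\mu=j_\mu,\qquad(\Box+1)\phi=2iA^\mu\partial_\mu\phi-A^\mu A_\mu\phi .
\end{equation}
Conversely, smooth solutions of \eqref{red}, \eqref{data}, \eqref{con} satisfy \eqref{Lor}, see \cite{ST,P1}. Smooth solutions of \eqref{red} are unique in domains of dependence. We write $A=A^{hom}+A^{inh}$, where $A^{hom}$ is the free wave with the data of $A$.

Section 2 describes the change of gauge and the null structure. Section 3 states our small data estimates (Theorem \ref{small}), Section 4 collects the tools, and Section 5 proves these estimates. In Section 6 we pass to large data. Section 7 contains the counterexamples.

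\section{Change of gauge and null structure}
\noindent{\bf From Coulomb to Lorenz gauge.}
We denote solutions in Coulomb gauge by $(\psi,W)$, with $W=(W_0,\bW)$ and $\dv\bW=0$. With $\mathbf j=(j_1,\dots,j_n)$ they satisfy
\begin{gather}
-\Delta W_0=j_0,\qquad \Box\bW=\mathcal P\mathbf j,\label{CW}\\
(\Box+1)\psi=2i\bW\cdot\nabla\psi-2iW_0\partial_t\psi-i(\partial_tW_0)\psi-W^\mu W_\mu\psi .\label{Cpsi}
\end{gather}
Let $\Box\chi=\partial_tW_0$ with $\chi(0)=0$ and $\partial_t\chi(0)=W_0(0)$. Then
\begin{equation}\label{gauge}
\phi=e^{i\chi}\psi,\qquad A=W-d\chi
\end{equation}
solves \eqref{MKG}--\eqref{data} with $U=(\psi,D_t\psi,\bW,\partial_t\bW-\nabla W_0)(0)$. Here and below $D\psi=\partial\psi+iW\psi$. Since $\partial_tj_0=\dv\mathbf j$,
\begin{equation}\label{chi}
\chi(t)=\frac{\sin(t|\nabla|)}{|\nabla|^3}j_0(0)+\int_0^t\frac{\sin((t-t')|\nabla|)}{|\nabla|^3}\dv\mathbf j(t')\,dt' .
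\end{equation}

\noindent{\bf Null structure.}
From now on $\kappa,\lambda,\mu,\nu,d$ are dyadic numbers $\ge1$. We write $u_\lambda=P_\lambda u$ for the Littlewood-Paley pieces in $x$, where $P_1$ contains all frequencies $\lesssim1$, and $L^pL^q=L^p_tL^q_x$. Fix an even $\beta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $Q_{\le d}$ have the symbol
$$1-\Big(1-\beta\big(\tfrac{\tau-|\xi|}d\big)\Big)\Big(1-\beta\big(\tfrac{\tau+|\xi|}d\big)\Big),$$
and put $Q_{<d}=Q_{\le d/2}$ for $d\ge2$, $Q_{<1}=0$ and $Q_d=Q_{\le d}-Q_{<d}$. These operators are uniformly bounded on $L^pL^2$. We split trilinear expressions by
\begin{equation}\label{lead}
I\otimes I\otimes I=\sum_d\big(Q_d\otimes Q_{\le d}\otimes Q_{\le d}+Q_{<d}\otimes Q_d\otimes Q_{\le d}+Q_{<d}\otimes Q_{<d}\otimes Q_d\big),
\end{equation}
and say that the factor carrying $Q_d$ \emph{leads}. Let $\sum_\omega P^\omega_\alpha=I$ be a smooth decomposition of frequency space into double cones with axis $\omega$ and aperture $\alpha\le1$, trivial for $\alpha=1$. Put
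$$\theta(\lambda,d)=\min\big(1,(d/\lambda)^\half\big),\qquad v(\lambda,d)=\lambda^n\theta(\lambda,d)^{n-1}.$$
The following bound for angles is standard, cf.\ \cite[Lemma 7]{AFS}.

\begin{lemma}\label{angle}
Let $\sum_{i=1}^3(\tau_i,\xi_i)=0$, $||\tau_i|-|\xi_i||\lesssim d$ and $|\xi_1|\sim\mu\lesssim\lambda\sim|\xi_2|\sim|\xi_3|$. Then the lines $\R\xi_i$ make angles $\lesssim\theta(\mu,d)$ with each other. The angle between $\R\xi_2$ and $\R\xi_3$ is $\lesssim\frac\mu\lambda\theta(\mu,d)\lesssim\theta(\lambda,d)$.
\end{lemma}

Suppose that in $P_\mu(P_\nu\bW\cdot\nabla\psi_\kappa)$ both inputs and the output are localized within angle $O(\alpha)$ of $\pm\omega$. Then this expression is a finite sum of terms
\begin{equation}\label{null}
\alpha\min(\kappa,\mu)\,T_0(T_1P_\nu W_k\cdot T_2\psi_\kappa),
\end{equation}
where the $T_i$ are convolutions in $x$ with kernels of bounded mass. Indeed, the component $\omega\cdot\bW$ gains a factor $\alpha$ because $\dv\bW=0$, and so does every derivative orthogonal to $\omega$. The derivative may be put on the output because $\bW\cdot\nabla\psi=\dv(\bW\psi)$.

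\section{Well-posedness for small data}
For $V=(\phi_0,\phi_1,a,b)$ with $\dv a=\dv b=0$ put
$$|V|_k=\|\phi_0\|_{H^k}+\|\phi_1\|_{H^{k-1}}+\|a\|_{\dot H^k}+\|b\|_{\dot H^{k-1}} .$$
Our starting point is the following result.

\begin{theorem}[Gavrus {\cite[Theorems 1.1 and 7.1]{G}}]\label{Gav}
Let $n\ge4$. There are $\epsilon_0>0$ and $\delta\in(0,\frac14)$ with the following property. Let $\mathcal V$ be the set of $V\in H^\infty=\bigcap_k H^k$ with $|V|_\sigma\le\epsilon_0$ and $|V|_{\sigma-\delta}<\infty$. For $V\in\mathcal V$ there is a unique global smooth solution in Coulomb gauge with $(\psi,D_t\psi,\bW,\partial_t\bW)(0)=V$, and $\psi(t),\partial_t\psi(t)\in H^\infty$. Two such solutions satisfy
\begin{equation}\label{wl}
\|\psi-\psi'\|_{\bar S^{\sigma-\delta}}+\|\bW-\bW'\|_{S^{\sigma-\delta}}+\|W_0-W_0'\|_{Y^{\sigma-\delta}}\lesssim|V-V'|_{\sigma-\delta}.
\end{equation}
\end{theorem}

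In \cite{G} one prescribes $\partial_t\psi(0)=\phi_1-i\phi_0(-\Delta)^{-1}\im(\phi_0\overline{\phi_1})$ instead of $\phi_1$. By the product law in Section 4, this increases $|V|_\sigma$ and $|V-V'|_{\sigma-\delta}$ at most by a constant factor.

We need only a small part of the norms in \eqref{wl}, see \cite[Section 3]{G}. The norms $\bar S^k$ and $S^k$ control the $\ell^2$ sum, with weight $\lambda^{k-1}$, of the norms of $\partial P_\lambda u$ in $L^\infty L^2\cap X^{1/2}_\infty$. The latter norm is the supremum over dyadic modulations of (modulation)$^{1/2}$ times the $L^2L^2$ norm. The norm $Y^k$ controls $\partial u$ in $L^\infty\dot H^{k-1}\cap L^2\dot H^{k-\half}$, with $\ell^1$ summation over frequencies. Define
$$\|u\|_X=\|u\|_{L^\infty L^2}+\sup_dd^\half\|Q_du\|_{L^2L^2}.$$
For a cutoff $\zeta\in C^\infty_c(\R_t)$ and $\lambda\ge2$ put
\begin{align*}
N_\lambda(\psi,W)={}&\|\zeta\psi_\lambda\|_X+\lambda^{-1}\|\zeta\partial_t\psi_\lambda\|_X+\|\zeta P_\lambda\bW\|_X\\
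&+\lambda^{-1}\|\partial P_\lambda W\|_{L^\infty L^2}+\lambda^{-\half}\|\partial P_\lambda W_0\|_{L^2L^2}.
\end{align*}
For $\lambda=1$ replace the terms containing $W$ by $\|P_1(W,\partial_tW)\|_{L^\infty L^\infty}$. The mass hyperboloid stays within distance $1$ of the cone, so \eqref{wl} gives, with a constant depending on $\zeta$,
\begin{equation}\label{wl2}
\big\|\lambda^{\sigma-\delta}N_\lambda(\psi-\psi',W-W')\big\|_{\ell^2}\lesssim|V-V'|_{\sigma-\delta}.
\end{equation}

We use frequency envelopes, an idea from \cite{T}, in the form
$$c_\lambda=c_\lambda(V)=\lambda^{\delta-\sigma}\big|\min(1,\ang\nabla/\lambda)V\big|_{\sigma-\delta}.$$
Note that $\lambda^{\sigma-\delta}c_\lambda$ decreases and $\lambda^{\sigma+1-\delta}c_\lambda$ increases. For $\lambda\ge2$ we have $u_\lambda=\int\lambda^nk(\lambda h)(\tau_hu_\lambda-u_\lambda)\,dh$, where $\tau_h$ is translation in $x$ and $k$ is a Schwartz function of mean zero. Moreover $|\tau_hV-V|_{\sigma-\delta}\lesssim\ang{\lambda h}\lambda^{\sigma-\delta}c_\lambda$. Applying \eqref{wl2} with $V'=\tau_hV$, and with $V'=0$ if $\lambda=1$, we get
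\begin{equation}\label{env}
N_\lambda(\psi,W)\lesssim c_\lambda .
\end{equation}

Let $(\phi,A)$ be the solution \eqref{gauge} belonging to $V\in\mathcal V$, and put
$$\Phi=(\phi\,;\ \partial_t\phi,D\phi,dA^{inh}\,;\ \partial A^{inh}),\qquad\mathcal H^k=H^k\times H^{k-1}\times H^{k-2}.$$
Let $\psi^{lin}$ solve $(\Box+1)\psi^{lin}=0$ with data $(\phi_0,\phi_1)$, and let $A^{(2)}_k$ solve $\Box A_k^{(2)}=\im(\psi^{lin}\overline{\partial_k\psi^{lin}})$ with zero data. Finally put
$$w(\lambda)=\Big(\sum_{\mu\le\lambda}\mu^{\frac52-2s}\Big)^\half\ \text{ if }n=4,\qquad w(\lambda)=1\ \text{ if }n\ge5 .$$

\begin{theorem}\label{small}
Let $V,V'\in\mathcal V$ and $|t|\le T$. The constants below depend on $T$ and $M_0$.

1. If $\sum_\lambda\lambda^\sigma(c_\lambda(V)+c_\lambda(V'))\le M_0$, then
\begin{equation}\label{Lip}
\|\Phi(t)-\Phi'(t)\|_{\mathcal H^{\sigma-\delta}}\lesssim|V-V'|_{\sigma-\delta}.
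\end{equation}

2. Let $\sigma<s\le\sigma+\half$ and $M:=\|\lambda^sc_\lambda\|_{\ell^2}\le M_0$. Put $\eta=\frac14\min(s-\sigma,\frac16)$ and $\tc_\lambda=c_\lambda+M\lambda^{-s-\eta}$. Then
\begin{align}
\|P_\lambda\partial A^{inh}(t)\|_{L^2}&\lesssim\lambda w(\lambda)\tc_\lambda,\label{pot}\\
\|P_\lambda\partial(A_k^{inh}-A_k^{(2)})(t)\|_{L^2}&\lesssim M^3\lambda^{1-s}w(\lambda).\label{pot2}
\end{align}
\end{theorem}

\section{Preliminaries}
\begin{lemma}\label{sum}
Let $x_\mu,y_\nu\ge0$ and $z_\lambda=\sum\min(\lambda,\mu,\nu)^\gamma x_\mu y_\nu$, summed over those $\mu,\nu$ for which the two largest of $\lambda,\mu,\nu$ are comparable. Let $k,l\le\gamma$, $k+l>0$ and $q\ge\min(q_1,q_2)$. If $k=\gamma$ assume $q_1=1$, $q\ge q_2$, and if $l=\gamma$ assume $q_2=1$, $q\ge q_1$. Then
$$\|\lambda^{k+l-\gamma}z_\lambda\|_{\ell^q}\lesssim\|\mu^kx_\mu\|_{\ell^{q_1}}\|\nu^ly_\nu\|_{\ell^{q_2}}.$$
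\end{lemma}
\begin{proof}
In each of the regions $\mu\lesssim\nu\sim\lambda$, $\nu\lesssim\mu\sim\lambda$ and $\lambda\lesssim\mu\sim\nu$ use Young's and H\"older's inequalities.
\end{proof}

On a given time interval put $\|u\|_{\tB^k_q}=\|\lambda^k\|u_\lambda\|_{L^\infty L^2}\|_{\ell^q}$. With $\gamma=\frac n2$ the lemma gives the usual \emph{product law} $\tB^k_{q_1}\times\tB^l_{q_2}\to\tB^{k+l-n/2}_q$, and its version at fixed time. The same norms of $f,g$ bound $\|P_1(fg)\|_{L^\infty L^1}$. A factor such as $P_1W\in L^\infty$ multiplies all these spaces.

The gauge function is too rough for the product law, so we measure it in a different way. Let $[u]_\lambda$ be the least constant such that
$$\|uh\|_{L^2}\le[u]_\lambda\min(\lambda,\nu)^\sigma\|h\|_{L^2}$$
for all $\nu$ and all $h$ with Fourier support in $|\xi|\le2\nu$. Then
\begin{equation}\label{br}
\|u\|_{L^\infty}\le\lambda^\sigma[u]_\lambda,\qquad[u_\lambda]_\lambda\lesssim\lambda\|u_\lambda\|_{L^2},\qquad [u]_1=\|u\|_{L^\infty}.
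\end{equation}
By duality $\|P_\kappa(u_\lambda h_\nu)\|_{L^2}\lesssim\min(\kappa,\lambda,\nu)^\sigma[u_\lambda]_\lambda\|h_\nu\|_{L^2}$. Put $\|u\|_{\mathcal M^k_q}=\|\lambda^k\sup_t[u_\lambda(t)]_\lambda\|_{\ell^q}$. Under the hypotheses of Lemma \ref{sum} with $\gamma=\sigma$ we obtain
\begin{equation}\label{mult}
\|uh\|_{\tB^{k+l-\sigma}_q}\lesssim\|u\|_{\mathcal M^k_{q_1}}\|h\|_{\tB^l_{q_2}} .
\end{equation}

We write $K_t$ for the convolution kernel of any multiplier $m(\xi/\lambda)e^{it|\xi|}$ with a fixed $m\in C^\infty_c(\R^n\setminus0)$. By stationary phase
\begin{equation}\label{ker}
|K_t(x)|\lesssim\lambda^n\ang{\lambda t}^{-\frac{n-1}2}\ang{\lambda(|x|-|t|)}^{-n-2}.
\end{equation}
The next estimate is the basis of both the change of gauge and the critical counterexample.

\begin{prop}\label{key}
Let $f$ have Fourier support in $|\xi|\le2\mu$. For every interval $J$ and every $t_0\in\R$,
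$$\Big[\int_JK_{t_0\pm t}*(fg)(t)\,dt\Big]_\lambda\lesssim\lambda\min(\lambda,\mu)^\sigma\|f\|_{L^\infty L^2}\|g\|_{L^\infty L^2}.$$
\end{prop}
\begin{proof}
Let $h$ have Fourier support in $|\xi|\le2\nu$, and put $\mu'=\min(\lambda,\mu)$, $\nu'=\min(\lambda,\nu)$. First let $f,g,h$ be functions of $x$ with $L^2$ norm one. Bernstein's inequality gives $\|hK_t*(fg)\|_{L^2}\lesssim(\mu'\nu')^{n/2}$.

On any sphere $S$, integration along the outward rays gives $\int_S|f|^2\le2\|f\|_{L^2}\|\nabla f\|_{L^2}\lesssim\mu$. We combine \eqref{ker} with this bound if $\mu\le\lambda$, and with $\||f|^2\|_{L^1}=1$ otherwise. The result is
$$\big\||K_t|*|f|^2\big\|_{L^\infty}\lesssim(\lambda/|t|)^{\frac{n-1}2}\mu' ,$$
and likewise for $h$. For $\|e\|_{L^2}=1$ the Cauchy-Schwarz inequality yields
\begin{align*}
|\ang{hK_t*(fg),e}|^2&\le\iint|K_t(x-y)||h(x)|^2|g(y)|^2\cdot\iint|K_t(x-y)||f(y)|^2|e(x)|^2\\
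&\lesssim(\lambda/|t|)^{n-1}\mu'\nu'.
\end{align*}
Altogether
$$\|hK_t*(fg)\|_{L^2}\lesssim(\mu'\nu')^{\frac n2}\min\Big(1,\frac\lambda{\mu'\nu'|t|}\Big)^{\frac{n-1}2}.$$
As $n\ge4$, the integral of the right side over $t\in\R$ is $\lesssim\lambda(\mu'\nu')^\sigma$.
\end{proof}

The remaining tools are needed only for the regularity of the potential. Put $p_0=\frac{2(n-1)}{n-3}$.

\begin{prop}\label{Str}
Let $p_0\le p\le\infty$, and let $u$ have frequency $\sim\lambda$. Let $C$ run over a tiling of frequency space by cubes of side $\nu\le\lambda$. Then
\begin{align}
\Big(\sum_\omega\|P^\omega_\alpha u\|^2_{L^2L^p}\Big)^\half&\lesssim\log(2+\lambda\alpha^2)\,\lambda^{\frac{n-1}2-\frac np}\alpha^{\frac{n-3}2-\frac{n-1}p}\|u\|_X,\label{S1}\\
\Big(\sum_C\|P_Cu\|^2_{L^2L^p}\Big)^\half&\lesssim\log(2\lambda)\,\lambda^\half\nu^{\sigma-\frac np}\|u\|_X.\label{S2}
\end{align}
\end{prop}
\begin{proof}
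For free half waves with $L^2$ data both bounds hold without the logarithm. For $p=p_0$ they are the endpoint Strichartz estimate \cite{KeT} and its improvement in \cite[Appendix]{KT}. Larger $p$ follow by Bernstein's inequality. Writing $Q_du$ as a superposition of modulated free waves transfers them to each $Q_du$. We use this for $d\le\lambda\alpha^2$, respectively $d\le\lambda$. For larger $d$ we apply Bernstein's inequality to $Q_du\in L^2L^2$ and sum the geometric series.
\end{proof}

Let $\mu,d\ge2$, $\theta=\theta(\mu,d)$ and $v=v(\mu,d)$. The symbol of $\mu d\,\Box^{-1}Q_dP_\mu P^\omega_\theta$ is a sum of boundedly many bump functions adapted to boxes of size $d\times\mu\times(\mu\theta)^{n-1}$. Hence, uniformly in $\omega$ and for $1\le p\le\infty$,
\begin{equation}\label{inv}
\|\Box^{-1}Q_dP_\mu P^\omega_\theta G(t)\|_{L^\infty}\lesssim\frac{v^{1/p}}{\mu d}\int d\,\ang{d(t-t')}^{-2}\|G(t')\|_{L^p}\,dt' .
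\end{equation}
An additional factor $Q_{d'}$ does not affect this. Following \cite{KT,Ta,St1,KST} we add to $X$ a norm of $L^1L^\infty$ type. Put $\|f\|_{L^\infty_\theta}=\sup_\omega\|P^\omega_\theta f\|_{L^\infty}$ and, for $u$ of frequency $\sim\mu$,
$$\|u\|_{Z_\mu}=\|u\|_X+\sup_d\,d\,v(\mu,d)^{-\half}\|Q_du\|_{L^1L^\infty_{\theta(\mu,d)}} .$$
If $u=\zeta(t)e^{\pm it|\nabla|}f_\mu$, with $\zeta$ of bounded variation and compact support, then $\|Q_du\|_{L^pL^2}\lesssim d^{-1/p}\|f\|_{L^2}$. By Bernstein's inequality
\begin{equation}\label{atom}
\|\zeta(t)e^{\pm it|\nabla|}f_\mu\|_{Z_\mu}\lesssim\|f\|_{L^2}.
\end{equation}
By Duhamel's formula, a function $u$ of frequency $\sim\mu$ on $[-T,T]$ therefore has an extension with
\begin{equation}\label{ext}
\mu\|u\|_{Z_\mu}\lesssim\mu\|u(0)\|_{L^2}+\|\partial_tu(0)\|_{L^2}+\|(\Box+1)u\|_{L^1([-T,T],L^2)} .
\end{equation}

\begin{prop}\label{tri}
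Let $f$ have frequency $\sim\mu$, and let $g,h$ have frequency $\sim\lambda\gtrsim\mu$. Then
$$\Big|\iint fgh\,dx\,dt\Big|\lesssim\Theta_\mu\|f\|_{Z_\mu}\|g\|_X\|h\|_X,$$
where $\Theta_\mu=\mu^{5/4}$ if $n=4$, and $\Theta_\mu=\mu^\sigma\log^2(2\mu)$ if $n\ge5$.
\end{prop}
\begin{proof}
For $\mu\lesssim1$ use $X\subset L^2L^2$. Otherwise apply \eqref{lead}. By Lemma \ref{angle} we may localize the three factors to common cones of aperture $O(\theta)$, $\theta=\theta(\mu,d)$.

If $g$ or $h$ leads, we put it in $L^2L^2$, the other one in $L^\infty L^2$, and apply \eqref{S1} with $p=\infty$ to $f$. If $f$ leads, we put it in $L^1L^\infty_\theta$ and use the Cauchy-Schwarz inequality in $\omega$ for $g,h$ at fixed time. Since $\mu\theta^2\le d$, in both cases the constant is at most
$$\log(2+\mu\theta^2)\,\mu^{\frac{n-1}2}\theta^{\frac{n-3}2}d^{-\half}.$$
For $d\le\mu$ this is $\mu^{\frac{n+1}4}d^{\frac{n-5}4}\log(2+d)$. The sum over $d>\mu$ is $\lesssim\mu^\sigma\log(2\mu)$. Summation gives $\Theta_\mu$.
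\end{proof}

\section{Proof of Theorem \ref{small}}
\noindent{\bf Part 1.}
We work on $[-T,T]$. We say that a quantity is \emph{controlled in} $\tB^k$ if it is bounded in $\tB^k_1$ for both solutions and its difference is $O(|V-V'|_{\sigma-\delta})$ in $\tB^{k-\delta}_2$. We use the same phrase for $\mathcal M^k$.

By \eqref{wl2} and \eqref{env}, $\psi$ and $(1-P_1)W$ are controlled in $\tB^\sigma$, and $P_1W$ obeys the corresponding bounds in $L^\infty$. Since $2\sigma-1-\delta>0$, the product law shows that $\partial_t\psi$ and $D\psi$ are controlled in $\tB^{\sigma-1}$, and $j=\im(\psi\overline{D\psi})$ in $\tB^{\sigma-2}$. Also $P_1j$ obeys the corresponding bounds in $L^\infty L^1$.

\medskip\noindent{\bf Claim 1:} $\chi$ is controlled in $\mathcal M^\sigma$, and $\partial_t\chi$ in $\mathcal M^{\sigma-1}$.

\noindent{\bf Proof:} For $|\xi|\le2$ the symbols in \eqref{chi} and their time derivatives are $O(|\xi|^{-2})$, hence integrable. This bounds $P_1\chi$, $P_1\partial_t\chi$ and their differences in $L^\infty$.

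Let $\lambda\ge2$. By \eqref{br} the first term of \eqref{chi} contributes at most $\lambda^{-2}\|P_\lambda j_0(0)\|_{L^2}$ to $[\chi_\lambda]_\lambda+\lambda^{-1}[\partial_t\chi_\lambda]_\lambda$. To the second term we apply Proposition \ref{key}, with $f$ the factor of lower frequency. It contributes at most
$$\lambda^{-1}\sum_{\mu,\nu}\min(\lambda,\mu,\nu)^\sigma\|\psi_\mu\|_{L^\infty L^2}\|P_\nu D\psi\|_{L^\infty L^2},$$
summed as in Lemma \ref{sum}. Use that lemma with $\gamma=\sigma$ and $(k,l)=(\sigma,\sigma-1)$. For differences use $(\sigma-\delta,\sigma-1)$ and $(\sigma,\sigma-1-\delta)$. \qed

\medskip\noindent{\bf Claim 2:} If $g$ is controlled in $\tB^l$, $l\in\{\sigma-1,\sigma\}$, then
$$\|e^{i\chi}g-e^{i\chi'}g'\|_{\tB^{l-\delta}_2}\lesssim|V-V'|_{\sigma-\delta}.$$
{\bf Proof:} By \eqref{mult}, multiplication by $\chi$ or $\chi'$ is a bounded operator on $\tB_2^{l-\delta}$. By the exponential series, so is multiplication by $e^{i(\tau\chi+(1-\tau)\chi')}$ for $0\le\tau\le1$. Now write
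$$e^{i\chi}g-e^{i\chi'}g'=e^{i\chi}(g-g')+i\int_0^1e^{i(\tau\chi+(1-\tau)\chi')}\,d\tau\;(\chi-\chi')g',$$
and apply \eqref{mult} in the form $\mathcal M^{\sigma-\delta}_2\times\tB^l_1\to\tB^{l-\delta}_2$. \qed

\medskip
We have $\phi=e^{i\chi}\psi$, $D\phi=e^{i\chi}D\psi$ and $\partial_t\phi=e^{i\chi}(\partial_t\psi+i\psi\partial_t\chi)$. The last bracket is controlled in $\tB^{\sigma-1}$ by Claim 1 and \eqref{mult}. So Claim 2 handles these three components of $\Phi$. The energy inequality for $\Box A^{inh}=j$ handles $\partial A^{inh}$, and with it $P_1dA^{inh}$. At frequencies $\ge2$ we use $dA^{inh}=dW-dA^{hom}$ and \eqref{wl2}. This proves \eqref{Lip}.

\medskip\noindent{\bf Part 2.}
We multiply $\psi,\partial_t\psi,W,\partial_tW_0$ by a time cutoff equal to $1$ on $[-T,T]$ and keep the notation. We use \eqref{env} for this cutoff and for a larger one. By the choice of $\eta$,
$$c_\lambda\log^2(2\lambda)\lesssim M\lambda^{-\sigma-2\eta}.$$
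So \eqref{S1}, and Bernstein's inequality in the case of $W_0$, give
\begin{equation}\label{L2inf}
\|P_\lambda(\psi,W)\|_{L^2L^\infty}+\lambda^{-1}\|\partial_t\psi_\lambda\|_{L^2L^\infty}\lesssim M\lambda^{\half-2\eta}.
\end{equation}
For $\psi$ and $\bW$ at frequencies $\ge2$ this remains true with modulation cutoffs and with square summation over cones.

\medskip\noindent{\bf Claim 3:} Each cubic term $G$ of the form $WW\psi$ or $W|\psi|^2$ satisfies $\|P_\mu G\|_{L^1L^2}\lesssim M^3\mu^{1-s-4\eta}$.

\noindent{\bf Proof:} Put a factor of highest frequency $\lambda\gtrsim\mu$ in $L^\infty L^2$, choosing $\psi$ if $\lambda=1$. Apply \eqref{L2inf} to the other two. This gives $M^3\lambda^{1-s-4\eta}$, which is summable since $s>1$. \qed

\medskip\noindent{\bf Claim 4:} With $\theta=\theta(\nu,d)$,
$$\sum_{\nu\ge2}\Big(\|P_\nu W_0\|_{L^1L^\infty}+\sum_d\theta\|Q_dP_\nu\bW\|_{L^1L^\infty_\theta}\Big)\lesssim M.$$
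{\bf Proof:} Put $\gamma_1=2-\frac n{n-1}$ and $p=2(n-1)\ge p_0$. For $\lambda\sim\lambda'\gg\nu$ we decompose into cubes of side $\nu$ and obtain from \eqref{S2}
$$\|P_\nu(\psi_\lambda\overline{\partial\psi_{\lambda'}})\|_{L^1L^{n-1}}\lesssim M^2\nu^{\gamma_1}(\nu/\lambda)^{n-4}\lambda^{-4\eta}.$$
The sum of these terms is $O(M^2\nu^{\gamma_1-4\eta})$. In the other quadratic terms of $\mathcal P\mathbf j$ we let the derivative fall on the lower frequency, using $\mathcal P(f\nabla g)=-\mathcal P(g\nabla f)$. Since $\|\psi_\lambda\|_{L^2L^p}\lesssim M\lambda^{(\gamma_1-1)/2-2\eta}$, they obey the same bound. The cubic terms, and the terms in which $\Box$ hits the time cutoff, are $O(M\nu^{1-\sigma-2\eta})$ in $L^1L^2$. With Bernstein's inequality we conclude
$$\|\Box P_\nu\bW\|_{L^1L^{n-1}}\lesssim M\nu^{\gamma_1-2\eta}.$$
For $d\ge2$, \eqref{inv} with exponent $n-1$ now gives
$$\theta\|Q_dP_\nu\bW\|_{L^1L^\infty_\theta}\lesssim M\nu^{-2\eta}\min(1,\nu/d).$$
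For $d=1$ the left side is at most $\theta v(\nu,1)^\half\|P_\nu\bW\|_{L^1L^2}\lesssim\nu^{\frac{n-1}4}c_\nu\lesssim M\nu^{-2\eta}$. These bounds are summable.

For $P_\nu W_0=(-\Delta)^{-1}P_\nu j_0$ we apply Bernstein's inequality to the high-high and cubic terms just estimated, and \eqref{L2inf} to both factors of the remaining terms. Each contribution is $O(M\nu^{-2\eta})$ in $L^1L^\infty$. \qed

\medskip\noindent{\bf Claim 5:} $P_\mu(\bW\cdot\nabla\psi)=G+\Box y$, where
$$\|G\|_{L^1L^2}+\mu\|y\|_{Z_\mu}+\|\partial_ty\|_{L^\infty L^2}\lesssim M\mu\tc_\mu .$$
{\bf Proof:} If $\mu\lesssim1$, take $y=0$ and use the product law. Otherwise consider $P_\mu(P_\nu\bW\cdot\nabla\psi_\kappa)$ and put $N=\min(\kappa,\mu,\nu)$. Terms with $N\lesssim1$ go into $G$, by the $L^\infty$ bound for the low frequency factor.

To the other terms apply \eqref{lead}, with the output as third factor. By Lemma \ref{angle} we may localize the inputs and the output to common cones of aperture $O(\alpha)$, $\alpha=\theta(N,d)$, and use \eqref{null}. The outputs for different cones are almost orthogonal at each time. Note that
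$$\alpha d^{-\half}=\max(d,N)^{-\half}.$$
The terms in which an input leads go into $G$. The terms $G_d$ in which the output leads have $d\ge2$, and we put $y=\sum_d\Box^{-1}G_d$. The norms $\mu\|y\|_X$ and $\|\partial_ty\|_{L^\infty L^2}$ are bounded by $\sum_dd^{-\half}\|G_d\|_{L^2L^2}$. The rest of $\mu\|y\|_{Z_\mu}$ is a supremum over $d$, which we estimate by \eqref{inv}. Write $\theta=\theta(\mu,d)$ and $v=v(\mu,d)$.

\smallskip\noindent
1. Let $\max(\kappa,\nu)\sim\mu$, so that the low input has frequency $\sim N$.

a. If the high input leads, use $L^2L^\infty\times L^2L^2$. If the output leads, estimate $d^{-\half}\|G_d\|_{L^2L^2}$ by $L^2L^\infty\times L^\infty L^2$. Both give
$$\alpha\mu\cdot MN^{\half-2\eta}\cdot d^{-\half}c_\mu\le M\mu c_\mu\max(d,N)^{-2\eta},$$
which is summable in $d$ and $N$.

b. Let the output lead, and fix its cone of aperture $\theta$. By Lemma \ref{angle} the high input lies in a cone of aperture $O(\theta)$. We use \eqref{inv} and \eqref{S1} with $p=\infty$. With $e=\mu\theta^2=\min(d,\mu)$, the contribution to the second part of $\mu\|y\|_{Z_\mu}$ is at most
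$$v^{-\half}\alpha\mu\cdot MN^{\half-2\eta}\cdot\log(2+e)\mu^{\frac{n-1}2}\theta^{\frac{n-3}2}c_\mu=M\mu c_\mu\frac{\alpha N^{\half-2\eta}\log(2+e)}{e^{1/2}} .$$
Since $\alpha^2N\le\min(e,N)$, this is $\lesssim M\mu c_\mu N^{-\eta}$, which is summable in $N$.

c. Let the low input lead, and let it be $\psi_\kappa$. Put it in $L^2L^{n-1}$ by Bernstein's inequality, and put $P_\nu\bW$ in $L^2L^{p_0}$. With $\gamma_0=\half+\frac1{n-1}\le\frac56$ we get
$$M\kappa^{1-\gamma_0-2\eta}\min(1,\kappa/d)^\half\cdot\log(2\mu)\mu^{\gamma_0}c_\mu .$$
Because $1-\gamma_0-2\eta>0$, the sum over $d$ and $\kappa\lesssim\mu$ is $\lesssim M\mu c_\mu$.

d. Let the low input lead, and let it be $P_\nu\bW$. The $L^1L^2$ norm is at most $\alpha\mu\|Q_dP_\nu\bW\|_{L^1L^\infty_\alpha}c_\mu$, which is summable by Claim 4.

\smallskip\noindent
2. Let $\kappa\sim\nu\gg\mu$, so that $\alpha=\theta$. The estimates of 1a apply whichever factor leads, and give
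$$\alpha\mu\cdot M\nu^{\half-2\eta}\cdot d^{-\half}M\nu^{-s}.$$
The sum over $d$ and $\nu$ is $\lesssim M^2\mu^{1-s-\eta}$. For the second part of $\mu\|y\|_{Z_\mu}$ use \eqref{inv} with $p=n$, and \eqref{S1} with $p=2n$ for both inputs. This gives
$$v^{\frac1n-\half}\,\theta\mu\cdot M^2\nu^{\sigma-s-2\eta}\theta^{n-3-\frac{n-1}n}=M^2\mu^{1-\sigma}\nu^{\sigma-s-2\eta}\theta^{\frac{n-3}2},$$
and the sum over $\nu$ is $\lesssim M^2\mu^{1-s-\eta}$. \qed

\medskip\noindent{\bf Claim 6:} $\|P_\mu(W_0\partial_t\psi)\|_{L^1L^2}+\|P_\mu(\psi\partial_tW_0)\|_{L^1L^2}\lesssim M\mu\tc_\mu$.

\noindent{\bf Proof:} Let $\nu$ and $\kappa$ be the frequencies of $W_0$ and $\psi$. For $\nu=1$ use the $L^\infty$ bound. For $\nu\gtrsim\kappa$ the estimate $L^2L^2\times L^2L^\infty$ gives $\sum_{\nu\gtrsim\mu}M^2\nu^{1-s-2\eta}$. For $\nu\ll\kappa\sim\mu$ the first term is covered by Claim 4. The second is estimated as in 1c above, since $\|\partial_tP_\nu W_0\|_{L^2L^{n-1}}\lesssim M\nu^{1-\gamma_0-2\eta}$. \qed

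\medskip
The data of $\psi-\psi^{lin}$ are $(0,-iW_0(0)\phi_0)$, and $\|W_0(0)\phi_0\|_{H^{s-1+\eta}}\lesssim M^2$ by the product law. Apply \eqref{ext} to $\psi^{lin}_\mu$, and to $\psi_\mu-\psi_\mu^{lin}-2iy$ using \eqref{Cpsi} and Claims 3, 5 and 6. We obtain extensions from $[-T,T]$ with
\begin{equation}\label{Zb}
\|\psi^{lin}_\mu\|_{Z_\mu}\lesssim c_\mu,\qquad\|\psi_\mu-\psi_\mu^{lin}\|_{Z_\mu}\lesssim M\tc_\mu .
\end{equation}

By duality, $\|P_\lambda\partial A_k^{inh}(t)\|_{L^2}$ is bounded by the supremum of $|\iint j_kz|$ over $z(t')=1_{[0,t]}(t')e^{\pm it'|\nabla|}f_\lambda$, $\|f\|_{L^2}=1$. By \eqref{atom}, $\|z\|_{Z_\lambda}\lesssim1$. The cubic part of $j_k$ is covered by Claim 3. By Proposition \ref{tri} and \eqref{Zb}, the part $\im(\psi\overline{\partial_k\psi})$ contributes at most
$$\lambda\tc_\lambda\sum_{\mu\lesssim\lambda}\Theta_\mu\tc_\mu+\Theta_\lambda\sum_{\nu\gg\lambda}\nu\tc_\nu^2\lesssim M\lambda w(\lambda)\tc_\lambda .$$
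In the first sum we used the Cauchy-Schwarz inequality. In the second we used $\tc_\nu\lesssim M\nu^{-s}$ and $\tc_\nu\le(\lambda/\nu)^{\sigma-\delta}\tc_\lambda$. For $A_k^{inh}-A_k^{(2)}$ one factor is $\psi-\psi^{lin}$, which yields another power of $M$.

This proves \eqref{pot2}, and \eqref{pot} for the spatial components. For $A_0$ and $\lambda\ge2$ use $\partial_tA_0=\partial_kA_k$ and $\partial_kA_0=\partial_tA_k-F_{0k}$, together with $\|P_\lambda(F,\partial A^{hom})\|_{L^2}\lesssim\lambda c_\lambda$. For $\lambda=1$ use \eqref{Lip} with $V'=0$. \qed

\section{Proof of Theorem \ref{T2} and of sufficiency in Theorem \ref{T1}}
For $s>\sigma+\half$ the pair $(s,s)$ is covered by the contraction argument of \cite{P1}. So let either $\sigma<s\le\sigma+\half$ and $q=2$, or $s=\sigma$ and $q=1$. We cut the data into small pieces which satisfy the constraints. This strategy is taken from \cite{OT}. In Lorenz gauge the resulting solutions fit together by finite speed of propagation.

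Choose $\vartheta\in C_c^\infty(|x|<4)$ equal to $1$ for $|x|\le3$, and $\tilde\vartheta\in C_c^\infty(|x|<\frac52)$ equal to $1$ for $|x|\le2$. For a vector field $Y$ put $h=\nabla\Delta^{-1}(Y\cdot\nabla\vartheta^2)$. This field is smooth and divergence free for $|x|<3$. Define
$$(LY)_j=\vartheta^2Y_j+\partial_k\Big(\tilde\vartheta\int_0^1\tau^{n-2}\big(x_kh_j(\tau x)-x_jh_k(\tau x)\big)\,d\tau\Big).$$
The second term is divergence free, and for $|x|\le2$ it equals $\int_0^1\partial_\tau(\tau^{n-1}h_j(\tau x))\,d\tau=h_j$. Therefore
\begin{equation}\label{glue}
\mathcal PLY+\nabla\Delta^{-1}(\vartheta^2\dv Y)=Y\qquad\text{for }|x|\le2 .
\end{equation}
The operator $L$ is bounded on every $H^k$. The field $LY$ is supported in $|x|<4$ and depends only on $Y$ in that ball.

Fix $R>0$ and a lattice $\{x_i\}$ of mesh $R/n$. Let $\vartheta_i,L_i$ be $\vartheta,L$ dilated by $R$ and centred at $x_i$. Let $\bar a_i$ be the mean of $a$ with weight $\vartheta_i$, and let $e_i(x)=\exp(\sqrt{-1}\,\bar a_i\cdot(x-x_i))$. For smooth $U$ put
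$$V_i=\big(\vartheta_ie_i\phi_0,\ \vartheta_ie_i\phi_1,\ \mathcal PL_i(a-\bar a_i),\ \mathcal PL_iE\big).$$
We also define the seminorms
$$\varrho_R(U)=\big\|\min(1,R\ang\nabla)^\half U\big\|_\sigma,\qquad c_\lambda(U)=\lambda^{\delta-\sigma}\big\|\min(1,\ang\nabla/\lambda)U\big\|_{\sigma-\delta}.$$
Since $\sigma-\delta<s<\sigma+1-\delta$, we have $\|\lambda^sc_\lambda(U)\|_{\ell^q}\sim\|U\|_{s,q}$.

\medskip\noindent{\bf Claim 1:} There is $\epsilon_1>0$, independent of $R$, such that $\varrho_R(U)<\epsilon_1$ implies $V_i\in\mathcal V$ for all $i$.

\noindent{\bf Proof:} Let $0\le k\le k'<\frac n2$. By scaling, $L_i$ and multiplication by a bump function adapted to a ball of radius $4R$ map $\dot H^{k'}$ to $\dot H^k$ with norm $O(R^{k'-k})$. So does $a\mapsto L_i\bar a_i$, and $R|\bar a_i|\lesssim R^{k'-\sigma}\|a\|_{\dot H^{k'}}$.

If $R\ge1$ we use these bounds without gain of derivatives. If $R<1$ we do so for the frequencies of $U$ above $1/R$, and use half a derivative more for those below $1/R$. In this case $\|f\|_{H^k}\lesssim\|f\|_{\dot H^k}$ for $f$ supported in the ball.

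We first get $R|\bar a_i|\lesssim\varrho_R(U)$, so that $\vartheta_ie_i$ is an adapted bump function. Then we get $|V_i|_\sigma\lesssim\varrho_R(U)$. Finally $|V_i|_{\sigma-\delta}<\infty$, because $L_iE$ has compact support. \qed

\medskip
Let $\mathcal U=\{U\in\mathcal D^s_q:\varrho_R(U)<\epsilon_1,\ \|U\|_{s,q}<M_0\}$. This set is open and translation invariant. From now on constants may depend on $R$ and $M_0$.

\medskip\noindent{\bf Claim 2:} For smooth $U,U'\in\mathcal U$,
$$\sup_i|\bar a_i-\bar a_i'|^2+\sum_i|V_i-V_i'|^2_{\sigma-\delta}\lesssim\|U-U'\|^2_{\sigma-\delta},\qquad\sum_ic_\lambda(V_i)^2\lesssim c_\lambda(U)^2 .$$
{\bf Proof:} For every real $k$, the maps $f\mapsto(\vartheta_ie_if)_i$ and $Y\mapsto(L_iY)_i$ are bounded from $H^k$ to $\ell^2H^k$. Also
$$\sup_i|\bar a_i|^2+\sum_i\|L_i(a-\bar a_i)\|_{H^k}^2\lesssim\|\nabla a\|_{H^{k-1}}^2 .$$
This is clear for $(1-P_1)a$. For $P_1a$ it follows from the inequalities of Sobolev and Poincar\'e. By compact support, the $H^{\sigma-1-\delta}$ norm of $L_iE$ controls its homogeneous norm. Multiplication by $\vartheta_i(e_i-e_i')$ has norm $O(|\bar a_i-\bar a_i'|)$. This gives the first estimate. For the second, split $U$ at frequency $\lambda$, keeping $e_i$ fixed, and use these linear bounds at the levels $\sigma-\delta$ and $\sigma+1-\delta$. \qed

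\medskip
Let $U\in\mathcal U$ be smooth, and let $(\phi^i,A^i)$ be the solution \eqref{gauge} belonging to $V_i$. By \eqref{glue}, $(e_i^{-1}\phi^i,A^i+(0,\bar a_i))$ is a solution in Lorenz gauge whose data agree with $U$ for $|x-x_i|\le2R$. By uniqueness in domains of dependence, the restrictions of these solutions to the cones $|x-x_i|+|t|<2R$ form a smooth solution on $[-R,R]\times\R^n$. On the $i$-th cone, $A^{inh}$ equals $(A^i)^{inh}$.

Take a lattice partition of unity $\{\zeta_i\}$ subordinate to the balls $|x-x_i|<R$. The map $(f_i)\mapsto\sum\zeta_if_i$ is bounded from $\ell^2H^k$ to $H^k$ for all $k$. So \eqref{Lip} and Claim 2 show that $\Phi\in C^0([-R,R],\mathcal H^{\sigma-\delta})$ and
\begin{equation}\label{Lip2}
\sup_{|t|\le R}\|\Phi(t)-\Phi'(t)\|_{\mathcal H^{\sigma-\delta}}\lesssim\|U-U'\|_{\sigma-\delta}.
\end{equation}
The translation argument which led to \eqref{env} now gives
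\begin{equation}\label{env2}
\sup_{|t|\le R}\|P_\lambda\Phi(t)\|_{\mathcal H^0}\lesssim c_\lambda(U).
\end{equation}
The boundedness of the same map for $k=\pm n$ implies
$$\Big\|P_\lambda\sum_i\zeta_if_i\Big\|_{L^2}\lesssim\sum_\mu\min\Big(\frac\lambda\mu,\frac\mu\lambda\Big)^n\Big(\sum_i\|P_\mu f_i\|_{L^2}^2\Big)^\half .$$
For $s>\sigma$ we therefore obtain from \eqref{pot} and Claim 2
\begin{equation}\label{env3}
\sup_{|t|\le R}\|P_\lambda\partial A^{inh}(t)\|_{H^{r-1}}\lesssim\lambda^{r-s}w(\lambda)\big(\lambda^sc_\lambda(U)+\lambda^{-\eta}\big).
\end{equation}
The factor $\lambda^{r-s}w(\lambda)$ is bounded exactly under the conditions on $r$ in Theorem \ref{T1}.

If smooth data $U^l$ converge to $U\in\mathcal U$, then the sequences $(\lambda^sc_\lambda(U^l))_\lambda$ converge in $\ell^q$. By \eqref{env2} and \eqref{env3}, the high frequency tails of the solutions are then small in the norms of Theorem \ref{T1} or \ref{T2}, uniformly in $l$ and $t$. By \eqref{Lip2}, the parts of bounded frequency converge. The part $A^{hom}$ depends linearly and continuously on $U$. Hence the solution map extends continuously to $\mathcal U$, with $T=R$. Since $\phi$, $D\phi$ and $A$ converge in $C^0L^2_{loc}$, the equations pass to the limit.

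It remains to choose $R$. For every $U\in\mathcal D^s_q$ we have $\varrho_R(U)\to0$ as $R\to0$. The bound $\varrho_R(U)\lesssim R^{s-\sigma}\|U\|_s$ gives a time depending only on the norm if $s>\sigma$. The bound $\varrho_R(U)\le\|U\|_\sigma$ allows every $R$ if $\|U\|_\sigma<\epsilon_1$. \qed

\section{Proof of Theorem \ref{T3} and of necessity in Theorem \ref{T1}}
The solutions with $\phi=0$ show that $r\le s$ is necessary. The other conditions follow from Theorem \ref{T3}, which contradicts continuity at $U=0$. In proving it we may assume that $\epsilon$ is small, and it suffices to find data of size $O(\epsilon)$ with arbitrarily large solutions.

\medskip\noindent{\bf 1. The critical exponent.}
We may assume $1<q\le2$. We let a wave of very high frequency focus at the origin at time $0$, on a real background whose integral along the incoming light rays is large. The Lorenz data are posed at time $-T$.

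Let $\widehat G\in C_c^\infty(1<|\xi|<2)$ be radial, nonnegative and not zero. For large integers $k_0,N$ put
$$f=\epsilon N^{-\frac1q}\sum_{k_0<k\le k_0+N}2^{2k}G(2^kx),\qquad \mathcal K=\epsilon N^{1-\frac1q}.$$
Then $\|f\|_{B^{\sigma-1}_{2,q}}\lesssim\epsilon$. Let $u$ be the real radial solution of $(\Box+1)u=0$ with data $(0,f)$. Let $\Gamma(t)$ be its value on the sphere $|x|=|t|$.

\medskip\noindent{\bf Claim 1:} If $k_0$ is large in terms of $T$, then $|\int_{-T}^0\Gamma\,dt|\gtrsim\mathcal K$ and $\int_{-T}^0|\Gamma|\,dt\lesssim\mathcal K$.

\noindent{\bf Proof:} The summand with $2^k=\mu$ contributes $\epsilon N^{-1/q}\mu\gamma_\mu(\mu t)$ to $\Gamma$, where
$$\gamma_\mu(t)=(2\pi)^{-n}\int\frac{\sin(t\Omega)}\Omega\cos(t\xi_1)\widehat G(\xi)\,d\xi,\qquad\Omega=(\mu^{-2}+|\xi|^2)^\half .$$
Integrating first over spheres we find $|\gamma_\mu(t)|\lesssim\ang t^{-\frac{n-1}2}$, uniformly in $\mu$. This gives the upper bound. By dominated convergence and Abel summation,
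$$\lim_{\mu\to\infty}\int_{-\mu T}^0\gamma_\mu\,dt=-\lim_{\alpha\downarrow0}\int_0^\infty e^{-\alpha t}\gamma_\infty\,dt=-(2\pi)^{-n}\int\frac{\widehat G(\xi)}{|\xi|^2-\xi_1^2}\,d\xi<0 ,$$
where the last step uses monotone convergence. This gives the lower bound. \qed

\medskip
Fix $k_0$ and $N$, and let $\lambda\to\infty$. The symbol $o(1)$ refers to this limit and is uniform in $t\in[-T,0]$. Implicit constants do not depend on $\epsilon,N,\lambda$. Let $\Box v=0$ with data
$$v_0=\epsilon\lambda\ang{\lambda x}^{-2n},\qquad v_1=\epsilon\lambda^2G(\lambda x).$$
Let $(\psi,W)$ be the Coulomb solution with $V=(iv_0,f+iv_1,0,0)\in\mathcal V$. By uniqueness it is spherically symmetric, so the smooth divergence free field $\bW$ vanishes.

Let $(\phi,A)$ be obtained as in \eqref{gauge}, but with initial time $-T$. Its data $U$ are smooth, and $\|U\|_{\sigma,q}\lesssim\epsilon$ by \eqref{env} and the product law. After a translation in time, it suffices to show that $\|\phi(0)\|_{B^\sigma_{2,\infty}}$ can be made arbitrarily large.

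The Coulomb solution with $V'=(0,f,0,0)$ is $(u,0)$, and $|V-V'|_{\sigma-\delta}\lesssim\epsilon\lambda^{-\delta}$. Put $y=\psi-u$ and $p=D_t\psi-\partial_tu$. Using \eqref{wl2} for $\kappa\le\lambda$ and \eqref{env} for $\kappa>\lambda$, we get for large $\lambda$
\begin{equation}\label{yb}
N_\kappa(y,W)\lesssim\epsilon\kappa^{-\sigma}\min\big((\kappa/\lambda)^\delta,(\lambda/\kappa)^{1-\delta}\big).
\end{equation}
Thus $y$ and $(1-P_1)W_0$ are $O(\epsilon)$ in $\tB^\sigma_1$, and $\|P_1W_0\|_{L^\infty L^\infty}=o(1)$. By the product law $p=\partial_ty+iW_0\psi$ is $O(\epsilon)$ in $\tB_1^{\sigma-1}$. From Proposition \ref{key}, Lemma \ref{sum} and \eqref{br} we have, for intervals $J\subset[-T,0]$,
\begin{equation}\label{test}
\Big|\int_J\ang{g_1g_2,K_{t_0\pm t}}\,dt\Big|\lesssim\lambda^{\sigma+1-l}\|g_1\|_{\tB^\sigma_1}\|g_2\|_{\tB^l_1},\qquad l\in\{\sigma-1,\sigma\},
\end{equation}
where $\ang{\cdot,\cdot}$ is the integral of the product over $\R^n$. We test against
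$$g=\lambda^{n-1}(\partial_1G)(\lambda x),\qquad z(t)=|\nabla|^{-1}\sin(t|\nabla|)g .$$
The function $z(t)$ is $\lambda^{-2}$ times a sum of kernels $K_{\pm t}$, and $\|z(t)\|_{L^2}\lesssim\lambda^{\sigma-1}$.

\medskip\noindent{\bf Claim 2:} $\ang{\partial_1\im y(t),z(t)}=\epsilon H(\lambda t)+O(\epsilon^2)+o(1)$, where $H$ is a fixed bounded function with a positive limit at $\pm\infty$.

\noindent{\bf Proof:} By scaling, $\ang{\partial_1v(t),z(t)}=\epsilon H(\lambda t)$. By Plancherel's theorem and the Riemann-Lebesgue lemma, $H$ is bounded and tends to $\half(2\pi)^{-n}\int\xi_1^2|\xi|^{-2}\widehat G^2\,d\xi$.

It remains to estimate $e=y-iv$. From $\partial_t\psi=D_t\psi-iW_0\psi$ and $\partial_tD_t\psi=(\Delta-1)\psi-iW_0D_t\psi$ we obtain
\begin{align*}
e(t)=-\int_0^t\Big(&\cos((t-t')|\nabla|)\big(iW_0(y+u)\big)\\
&+\frac{\sin((t-t')|\nabla|)}{|\nabla|}\big(iW_0(p+\partial_tu)+y\big)\Big)\,dt' .
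\end{align*}
Pair this with $\partial_1z(t)$. The first source is then tested against $\lambda^{-1}$ times, and the second against $\lambda^{-2}$ times, a sum of kernels $K_{\pm t'}$ and $K_{\pm(2t-t')}$. These test functions have $L^2$ norms $O(\lambda^\sigma)$ and $O(\lambda^{\sigma-1})$.

By \eqref{test} the terms $W_0y$ and $W_0p$ contribute $O(\epsilon^2)$, up to an error $o(1)$ coming from $P_1W_0$. Since $u$ has bounded frequency, the other terms involve only frequencies $\sim\lambda$ of $W_0$ and $y$. By \eqref{yb} these are $O(\lambda^{-\sigma-\half})$ in $L^2L^2$ and $O(\lambda^{-\sigma})$ in $L^\infty L^2$, respectively. So they contribute $o(1)$. \qed

\medskip\noindent{\bf Claim 3:} If $\epsilon$ is small, $N$ is large, and $\lambda$ is large in terms of both, then $|\ang{A_1(0),g}|\gtrsim\epsilon\mathcal K$.

\noindent{\bf Proof:} The free part of $A_1$ contributes $O(\epsilon)$, so
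$$\ang{A_1(0),g}=O(\epsilon)-\int_{-T}^0\ang{j_1,z}\,dt,\qquad j_1=(\im y)\partial_1u-u\,\partial_1\im y+\im(y\overline{\partial_1y}).$$
The first term of $j_1$ contributes $o(1)$, as in Claim 2. The third contributes $O(\epsilon^2)$ by \eqref{test}. In the second we may replace $u$ by $\Gamma(t)$ at the cost of $o(1)$. Indeed, $(u-\Gamma)z$ has frequency $\sim\lambda$, where $\partial_1y$ is $O(\lambda^{1-\sigma})$ in $L^2$, and by \eqref{ker}
$$\|(u-\Gamma)z\|_{L^2}\le\|\nabla u\|_{L^\infty}\big\|(|x|-|t|)z\big\|_{L^2}\lesssim\|\nabla u\|_{L^\infty}\lambda^{\sigma-2}.$$
Claims 1 and 2 now give $|\ang{A_1(0),g}|\ge c\epsilon\mathcal K-C\epsilon^2\mathcal K-C\epsilon-o(1)$. \qed

\medskip
At time $0$ we have $\psi=iv_0$, hence $j_1=0$ and $|\phi|=v_0$. This means $v_0^2A_1=\im(\phi\overline{\partial_1\phi})$. With the Schwartz function $h=\ang x^{4n}\partial_1G$ we therefore have
$$\epsilon^2\ang{A_1(0),g}=\ang{\im(\phi\overline{\partial_1\phi})(0),\lambda^{n-3}h(\lambda\,\cdot)}.$$
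The functions $\lambda^{n-3}h(\lambda\,\cdot)$ are bounded in $B^{2-\sigma}_{2,1}$. The product law gives $\|\phi\overline{\partial_1\phi}\|_{B^{\sigma-2}_{2,\infty}}\lesssim\|\phi\|_{B^\sigma_{2,\infty}}^2$. Consequently
$$\|\phi(0)\|^2_{B^\sigma_{2,\infty}}\gtrsim\epsilon^3\mathcal K=\epsilon^4N^{1-\frac1q},$$
which tends to infinity with $N$.

\medskip\noindent{\bf 2. Supercritical exponents.}
We use a small dispersion scaling as in \cite{CCT}. Let $f$ be a nonzero real function and $g$ a nonzero real divergence free field, both with Fourier transform in $C_c^\infty(\R^n\setminus0)$. For small $h>0$ define $\ell$ and $\Lambda$ by $\ell^{\sigma-s}=h^{3/2}$ and $\Lambda=(h\ell)^{-1}$. The data $U=(\Lambda f(x/\ell),0,\Lambda g(x/\ell),0)$ satisfy \eqref{con}, and
$$\|U\|_s\sim\Lambda\ell^{\frac n2-s}=h^\half.$$

Write $(\phi,A)(t,x)=\Lambda\tilde u(\Lambda t,x/\ell)$ with $\tilde u=(\tilde\phi,\tilde A)$. By \eqref{red}, $(\partial_t^2-h^2\Delta)\tilde u$ is a polynomial in $\tilde u,\partial_t\tilde u,h\nabla\tilde u$ and their conjugates, with bounded coefficients and no constant term. The energy method bounds these three quantities in $H^{n+3}$, and hence $\partial_t^3\tilde u$ in $L^2$. The bounds and the time interval are independent of $h$. Taylor's formula gives
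$$\partial_t\tilde A_k-h\partial_k\tilde A_0=-tf^2g_k+O(h+t^2)\qquad\text{in }L^2 .$$
By analyticity $f^2g\ne0$. Fix an annulus on which its Fourier transform does not vanish identically, and then a small $t_1>0$. For small $h$ we obtain
$$\|F(t_1/\Lambda)\|_{H^{s-1}}\gtrsim\Lambda^2\ell^{\frac n2-s+1}=h^{-\half}.$$
Now let $h\to0$.

\medskip\noindent{\bf 3. The potential for $n=4$.}
We superpose the Knapp examples which are known to obstruct the first iterate, cf.\ \cite{KS}. Let $I_\mu=\{\mu\le\xi_1\le2\mu,\ |\xi^\perp|\le\mu^\half\}$, where $\xi^\perp=(\xi_2,\xi_3,\xi_4)$. Then $|I_\mu|\sim\mu^{5/2}$, and $0\le\ang\xi-\xi_1\le1$ on $I_\mu$. For large $\lambda$ put
$$\Psi=\lambda^{-s-\frac54}1_{I_\lambda}+w(\lambda)^{-1}\sum_{\mu\le\lambda/16}\mu^{-2s}1_{I_\mu}.$$
Choose $V=(\phi_0,\phi_1,0,0)$ so that $\widehat{\psi^{lin}}(t,\xi)=\epsilon e^{it\ang\xi}\Psi(\xi)$. Then $V\in\mathcal V$, $M\lesssim\epsilon$ and $\|U\|_s\lesssim\epsilon$. Up to a constant, the Fourier transform of $(\partial_t+i|\nabla|)A_1^{(2)}(t)$ at $\xi$ has modulus
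$$\epsilon^2\Big|\int_0^t\!\!\int e^{it'(\ang{\xi+\xi'}-\ang{\xi'}-|\xi|)}(\xi_1+2\xi_1')\Psi(\xi+\xi')\Psi(\xi')\,d\xi'\,dt'\Big| .$$

Let $t=\min(T,\half)$, $\lambda\le\xi_1\le\frac32\lambda$ and $|\xi^\perp|\le\half\lambda^\half$. On the support of the integrand the phase is at most $1$ in modulus and the amplitude is positive. Moreover $\xi+I_\mu\subset I_\lambda$ for $\mu\le\lambda/16$. So the expression is $\gtrsim\epsilon^2t\lambda^{-s-\frac14}w(\lambda)$ on a set of measure $\sim\lambda^{5/2}$.

At these frequencies $\partial A^{hom}$ is $O(\epsilon\lambda^{1-s})$ in $L^2$. Together with \eqref{pot2} this gives
$$\|\partial A(t)\|_{H^{r-1}}\gtrsim\lambda^{r-s}\big((c\epsilon^2t-C\epsilon^3)w(\lambda)-C\epsilon\big).$$
We have $w(\lambda)\sim\lambda^{\frac54-s}$ for $s<\frac54$, and $w(\lambda)\sim(\log\lambda)^\half$ for $s=\frac54$. For small fixed $\epsilon$ the right side therefore tends to infinity with $\lambda$. This proves Theorem \ref{T3}, and with it Theorem \ref{T1}. \qed

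\end{document}
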